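\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title[Sharp $Tb$ theorem]{A sharp two weight local $Tb$ theorem for the Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T^\alpha$ be an elliptic and gradient elliptic fractional singular integral on the line, such as the Hilbert transform, and let $\sigma,\omega$ be locally finite positive Borel measures. We prove that $T^\alpha$ is bounded from $L^2(\sigma)$ to $L^2(\omega)$ if and only if the Muckenhoupt conditions hold and $T^\alpha$ and its dual satisfy testing conditions on weakly accretive families controlled only in $L^2$. No energy condition is assumed. This solves the two problems posed by Sawyer, Shen and Uriarte-Tuero, whose theorem requires $L^p$ control with $p>2$ and the energy conditions. We also show that the theorem is false for every $p<2$, even when the energy conditions hold.
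\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A local $Tb$ theorem deduces the boundedness of a singular integral from its action on one nondegenerate function for each cube. The first such theorem is due to Christ \cite{Chr}, following the $T1$ and $Tb$ theorems of \cite{DaJo} and \cite{DaJoSe}, and Nazarov, Treil and Volberg \cite{NTV} extended it to nondoubling measures. Much later work concerns the integrability required of the test functions \cite{AHMTT,HyMa}. For one weight, Lacey and Martikainen \cite{LaMa} reached $L^2$, and several theorems allow exponents below $2$; see \cite{HyNa,MaMoVu} and the recent account in \cite{MeMoPu}.

For two weights, the $T1$ theorem for the Hilbert transform was proved by Lacey, Sawyer, Shen and Uriarte-Tuero \cite{LaSaShUr} and Lacey \cite{Lac}, and by Hyt\"onen \cite{Hyt} when there are common point masses. Sawyer, Shen and Uriarte-Tuero \cite{SaShUr3} then proved a local $Tb$ theorem on the line, which they extended to $\mathbb R^n$ with Grigoriadis and Paparizos \cite{GPSSU}. Both papers make two assumptions that are absent from the $T1$ theorem for the Hilbert transform, and both ask whether these are needed.

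\textbf{Integrability}: The test functions are assumed to be controlled in $L^p$ for some $p>2$. We show that $p=2$ suffices, and that no smaller exponent does.

\textbf{Energy conditions}: The energy conditions of \cite{LaSaUr} are assumed as side conditions. We show that they follow from the other hypotheses.

For the Hilbert transform our results read as follows. The general statements are Theorems \ref{main} and \ref{sharp} below.

\begin{theorem}[Sharp $Tb$ for the Hilbert transform]
Let $p\ge2$. Suppose that $(\sigma,\omega)$ satisfies the Muckenhoupt conditions, and that each dyadic interval $Q$ supports functions $b_Q$, $b_Q^*$ with
\[
\Big|\int b_Q\,d\sigma\Big|\ge|Q|_\sigma,\qquad \int|b_Q|^p\,d\sigma\le C|Q|_\sigma,\qquad \int_Q|H(b_Q\sigma)|^2\,d\omega\le C|Q|_\sigma,
\]
and likewise for $b_Q^*$ with $\sigma$ and $\omega$ interchanged. Then $f\mapsto H(f\sigma)$ is bounded from $L^2(\sigma)$ to $L^2(\omega)$. This statement is false for every $p<2$.
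\end{theorem}

\subsection{New ideas}

The proof in \cite{SaShUr3} rebuilds the proof of the $T1$ theorem with martingale differences adapted to the test functions. We use the $T1$ theorem only as a statement. Three difficulties arise.

\begin{enumerate}
\item \textbf{First difficulty:} The reversal of energy in \cite{LaSaUr} needs a positive test function, and $b_Q$ may change sign.\newline
\textbf{Resolution:} A rising sun construction gives a partition on which the averages of $b_Q$ are positive. The remainder has mean zero on each piece. It is paired only with mean zero functions built from the dual family, so the Muckenhoupt conditions control it.

\item \textbf{Second difficulty:} Our stopping intervals are arbitrary, so the functional energy estimate of \cite{LaSaShUr}, which relies on good intervals, does not apply.\newline
\textbf{Resolution:} We cut each interval at lacunary sequences converging to its endpoints and to a central point of $\omega$. This contracts the variance of monotone potentials and replaces goodness.

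\item \textbf{Third difficulty:} Sums of $L^2$ test functions over many generations need not be controlled in $L^2$.\newline
\textbf{Resolution:} We use one generation at a time. Collapsing both measures to point masses on the stopping intervals turns $b_Q\sigma$ into a positive measure that satisfies $\one$-testing. Two applications of this step, one for each family, reduce matters to the $T1$ theorem.
\end{enumerate}

Several tools come from earlier work. The use of Hardy's inequality for disjoint supports is Hyt\"onen's \cite{Hyt}. Verifying the $T1$ hypotheses by stopping and absorption follows \cite{AHMTT}, and dual test functions are used to control local averages there and in \cite{SaShUr3}. A change of measure by stopping times appears in the one weight paper \cite{MaMoVu}, and a global two weight $Tb$ theorem is derived from a $T1$ theorem in \cite{SaShUr1}. Our counterexample starts from the Cantor measures of \cite{LaSaUr}.

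\subsection{Standard fractional singular integrals}

Fix $0\le\alpha<1$ and a real kernel $K(x,y)$, $x\neq y$, as in \cite{SaShUr3}. Thus $K$ is standard, elliptic and gradient elliptic:
\begin{equation}\label{kernel}
|K(x,y)|\approx|x-y|^{\alpha-1},\qquad \partial_xK(x,y)\approx-\partial_yK(x,y)\approx|x-y|^{\alpha-2},
\end{equation}
and for some $\gamma>0$,
\[
|\nabla K(x,y)-\nabla K(x',y)|\lesssim|x-x'|^\gamma|x-y|^{\alpha-2-\gamma}\quad\text{if }|x-x'|\le\tfrac12|x-y|,
\]
with the same bound for the adjoint kernel. The Hilbert kernel $1/(y-x)$ is an example. We put $K(x,x)=0$. All hypotheses below are invariant under interchanging $\sigma,\omega$ and replacing $K(x,y)$ by $-K(y,x)$. We refer to this as symmetry.

Write $|I|_\sigma=\sigma(I)$, and $\|\cdot\|_\sigma$ for the norm of $L^2(\sigma)$. Let
\[
T_{\delta,N}f(x)=\int_{\delta<|x-y|\le N}K(x,y)f(y)\,d\sigma(y),\qquad 
\mathfrak N=\sup_{0<\delta<N<\infty}\|T_{\delta,N}\|_{L^2(\sigma)\to L^2(\omega)}.
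\]
For compactly supported $f$ we also write $T_\delta f=T_{\delta,\infty}f$.

\subsection{Weakly accretive families and testing conditions}

A family $\mathbf b=\{b_Q\}$, indexed by the standard dyadic intervals, is \emph{$2$-weakly $\sigma$-accretive with constant $B\ge1$} if
\[
b_Q=\one_Qb_Q,\qquad\Big|\int b_Q\,d\sigma\Big|\ge|Q|_\sigma,\qquad\|b_Q\|_\sigma\le B|Q|_\sigma^{1/2}.
\]
The functions may be complex valued. The testing and full testing constants are the least constants such that, for all $Q,\delta,N$,
\[
\|\one_QT_{\delta,N}b_Q\|_\omega\le\mathfrak T^{\mathbf b}|Q|_\sigma^{1/2},\qquad
\|T_{\delta,N}b_Q\|_\omega\le\mathfrak{FT}^{\mathbf b}|Q|_\sigma^{1/2}.
\]
For an $\omega$-accretive family $\mathbf b^*$ we define $\mathfrak T^{\mathbf b^*}$ and $\mathfrak{FT}^{\mathbf b^*}$ by symmetry. The constants $\mathfrak T^{\one}$, $\mathfrak T^{\one,*}$ refer to testing on the indicators of \emph{all} bounded intervals.

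\subsection{Muckenhoupt and energy conditions}

Let $c_I$ be the center of $I$. The Muckenhoupt constant with holes is
\[
\mathcal A_2^\alpha=\sup_{I=[a,a')}|I|_\omega\int_{I^c}\frac{d\sigma(y)}{(|I|+|y-c_I|)^{2-2\alpha}}.
\]
The punctured constant is $\sup_I|I|^{2\alpha-2}|I|_\sigma(|I|_\omega-m_I)$, where $m_I$ is the largest $\omega$-mass of a common atom in $I$, or $0$ if there is none. A star denotes the dual constant, and $\mathfrak A_2^\alpha$ is the sum of these two constants and their duals. The energy constant is given by
\[
(\mathcal E_2^\alpha)^2=\sup_{I=\dot\cup I_r}\frac1{|I|_\sigma}\sum_r\Big(\int_I\frac{d\sigma(y)}{(|I_r|+|y-c_{I_r}|)^{2-\alpha}}\Big)^2\inf_z\int_{I_r}|x-z|^2\,d\omega(x).
\]
It is known that
\begin{equation}\label{necessity}
\mathcal E_2^\alpha\lesssim\mathfrak T^{\one}+\sqrt{\mathfrak A_2^\alpha},
\end{equation}
and dually; see \cite{SaShUr2} and the argument in \cite[Subsection 3.2]{SaShUr3}.

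\section{The local $Tb$ theorem and proof preliminaries}

Constants in $\lesssim$ and $\approx$ depend only on $\alpha$ and the kernel constants. The symbols $\lesssim_B$ and $\approx_B$ allow a factor $CB^C$, where $C$ depends only on these data.

\begin{theorem}\label{main}
Let $\sigma,\omega$ be locally finite positive Borel measures on $\mathbb R$, possibly with common point masses. Let $\mathbf b$ and $\mathbf b^*$ be $2$-weakly accretive with constant $B$, for $\sigma$ and $\omega$ respectively. Then
\[
\mathfrak N\approx_B\mathfrak T^{\mathbf b}+\mathfrak T^{\mathbf b^*}+\sqrt{\mathcal A_2^\alpha+\mathcal A_2^{\alpha,*}}\approx_B\mathfrak{FT}^{\mathbf b}+\mathfrak{FT}^{\mathbf b^*}.
\]
\end{theorem}

By H\"older's inequality this covers all $p\ge2$. Test functions are needed on one dyadic grid only, and the last expression involves no side condition at all. From \eqref{necessity} and Lemma \ref{cuts} below we get the following.

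\begin{corollary}
The Muckenhoupt, $\mathbf b$-testing and $\mathbf b^*$-testing conditions imply both energy conditions.
\end{corollary}

\begin{theorem}\label{sharp}
Let $K$ be any kernel as above, and let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\liminf_{t\to\infty}\Phi(t)/t^2=0$. There are finite measures $\sigma,\omega$ with
\[
\mathfrak A_2^\alpha+\mathcal E_2^\alpha+\mathcal E_2^{\alpha,*}+\mathfrak T^{\one,*}<\infty\qquad\text{and}\qquad\mathfrak N=\infty,
\]
such that every bounded interval $I$ supports a function $b_I$ with
\[
\int b_I\,d\sigma\ge|I|_\sigma,\qquad\int_I\Phi(|b_I|)\,d\sigma\le C|I|_\sigma,\qquad\sup_{\delta,N}\int_I|T_{\delta,N}b_I|^2\,d\omega\le C|I|_\sigma.
\]
\end{theorem}

\begin{remark}
The same example shows that the dependence on $B$ in Theorem \ref{main} is at least linear. We do not determine the best power of $B$, and we do not treat dimensions $n\ge2$.
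\end{remark}

The one deep result that we use is the two weight $T1$ theorem.

\begin{theorem}[Known $T1$ theorem]\label{T1}
For all locally finite positive Borel measures $\sigma,\omega$,
\[
\mathfrak N\lesssim\mathfrak T^{\one}+\mathfrak T^{\one,*}+\sqrt{\mathfrak A_2^\alpha}.
\]
\end{theorem}

For the Hilbert transform this is \cite{LaSaShUr,Lac,Hyt}. For general $K$ it is the $T1$ theorem of \cite{SaShUr1} combined with \eqref{necessity}, as recorded in \cite{SaShUr2}. Those papers use smooth or tangent line truncations. The choice is immaterial by Lemma \ref{cuts}(3), since such a truncated kernel differs from ours by $O(k_\delta+k_N)$.

\subsection{Cuts and Hardy's inequality}

Let $[x,y]$ be the closed segment between $x$ and $y$. For $S\subset\mathbb R$, let $\D(S)$ be the norm from $L^2(\sigma)$ to $L^2(\omega)$ of the positive kernel
\[
|x-y|^{\alpha-1}\,\one\{x\ne y,\ S\cap[x,y]\ne\emptyset\},
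\]
and put $\D=\sup_s\D(\{s\})$. Clearly $\D(S\cup S')\le\D(S)+\D(S')$. In particular, the kernel $|x-y|^{\alpha-1}$, acting between an interval and its complement, has norm at most $2\D$. We call such an estimate a \emph{cut}. A set $\{z\}\cup\{z+r_j\}$ or $\{z\}\cup\{z-r_j\}$ with $r_{j+1}\ge2r_j>0$ is \emph{lacunary}. Finally let
\[
A=\sup_I|I|_\sigma\int_{d(x,I)\ge|I|}d(x,I)^{2\alpha-2}\,d\omega(x),
\]
with dual $A^*$.

\begin{lemma}\label{cuts}
\begin{enumerate}
\item $\D^2\approx A+A^*\approx\mathcal A_2^\alpha+\mathcal A_2^{\alpha,*}\approx\mathfrak A_2^\alpha$.
\item If $S$ is lacunary, then $\D(S)\lesssim\D$.
\item For $h>0$, the kernel $k_h(x,y)=h(h+|x-y|)^{\alpha-2}\one\{x\ne y\}$ has norm $\lesssim\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Muckenhoupt's form of Hardy's inequality for general measures \cite[Theorem 3.3]{Hyt}:
\[
\int_{(0,\infty)}\Big(\int_{[0,x]}f\,d\mu\Big)^2d\nu(x)\le4\sup_{t>0}\mu([0,t])\,\nu([t,\infty))\int f^2\,d\mu.
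\]
(An atom of $\mu$ at $0$ is accommodated by a translation.)

(1) Applying cuts to indicators gives $A+A^*\lesssim\mathcal A_2^\alpha+\mathcal A_2^{\alpha,*}\lesssim\D^2$. To estimate $\D(\{s\})$, take $s=0$. The part $-x\le y\le0<x$ of the kernel is dominated by $f\mapsto x^{\alpha-1}\int_{[-x,0]}f\,d\sigma$, whose squared norm is at most $4A$. The other three parts are reflections or transposes of this one. So $\D^2\lesssim A+A^*$.

If $F,G\subset I$ are disjoint and lie weakly on opposite sides of a point, a cut gives $|F|_\sigma|G|_\omega\le\D^2|I|^{2-2\alpha}$. Using this at a $\sigma$-median $m$ of $I$, we get
\begin{equation}\label{offdiag}
(\sigma\times\omega)\{(y,x)\in I^2:x\ne y\}\le|I|_\sigma|I\setminus\{m\}|_\omega+|I\setminus\{m\}|_\sigma|\{m\}|_\omega\lesssim\D^2|I|^{2-2\alpha}.
\end{equation}
The left side is at least $|I|_\sigma(|I|_\omega-m_I)$. This and its dual bound the punctured constants.

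(2) Take $S=\{0\}\cup\{r_j\}$. After a cut at $0$ we may assume $x,y>0$. Where $y\le\frac34x$ the kernel is $\lesssim x^{\alpha-1}$. Hardy's inequality applies there, because a cut gives $|(0,t]|_\sigma\int_{x\ge4t/3}x^{2\alpha-2}d\omega\lesssim\D^2$. The region $x\le\frac34y$ is symmetric. In the remaining region, $r_j\in[x,y]$ forces $x,y\in(\frac34r_j,\frac43r_j)$. These intervals are disjoint, and one cut handles each.

(3) By \eqref{offdiag}, the kernel $t^{\alpha-1}\one\{0<|x-y|\le t\}$ has Hilbert--Schmidt norm $\lesssim\D$ on each square $[it,(i+2)t]^2$. Hence it has operator norm $\lesssim\D$. Sum these kernels over $t=2^jh$, $j\ge0$, with weights $2^{-j}$.
\end{proof}

\subsection{Reduction to finitely supported measures}

For finitely supported measures no truncation is needed, and we write $Tf(x)=\int K(x,y)f(y)\,d\sigma(y)$, with adjoint $T^*$. From now on intervals are bounded, may contain either endpoint, and may be single points.

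\begin{definition}
Let $B\ge1$ and $\Theta>0$. A pair of finitely supported measures belongs to $\mathcal H(B,\Theta)$ if $\D\le\Theta$ and every interval $I$ supports real functions $b_I$, $b_I^*$ with
\[
\int b_I\,d\sigma=|I|_\sigma,\qquad\|b_I\|_\sigma\le B|I|_\sigma^{1/2},\qquad\|Tb_I\|_\omega\le\Theta|I|_\sigma^{1/2},
\]
and with the symmetric properties for $b_I^*$.
\end{definition}

\begin{proposition}\label{finite}
If $(\sigma,\omega)\in\mathcal H(B,\Theta)$, then $\|T\|\lesssim_B\Theta$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} from Proposition \ref{finite}]
Clearly $\mathfrak T^{\mathbf b}\le\mathfrak{FT}^{\mathbf b}\le B\mathfrak N$. Let $Q$ be dyadic and $d(x,Q)\ge C_1B|Q|$, with $C_1$ large. By \eqref{kernel},
\[
\Big|\int K(x,y)b_Q(y)\,d\sigma(y)\Big|\ge\big(|K(x,c_Q)|-CB|Q|\,d(x,Q)^{\alpha-2}\big)|Q|_\sigma\gtrsim d(x,Q)^{\alpha-1}|Q|_\sigma.
\]
Hence $|Q|_\sigma\int_{d(x,Q)\ge C_1B|Q|}d(x,Q)^{2\alpha-2}d\omega\lesssim(\mathfrak{FT}^{\mathbf b})^2$. Covering an interval $I$ by $O(B)$ dyadic intervals of length at most $|I|/(2C_1B)$ gives $A\lesssim B(\mathfrak{FT}^{\mathbf b})^2$, and dually. By Lemma \ref{cuts}(1) it remains to prove
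\[
\mathfrak N\lesssim_B\Theta_0:=\mathfrak T^{\mathbf b}+\mathfrak T^{\mathbf b^*}+B\D.
\]
Multiplying by constants of modulus at most one and taking real parts, we may assume that $b_Q$ is real with $\int b_Q\,d\sigma=|Q|_\sigma$, and likewise for $b_Q^*$. We have $T_{\delta,N}=T_\delta-T_N$, and the kernel of $T_\delta-T_h$ is $O(k_h)$ if $h\le\delta<2h$. So it suffices to bound $\one_{I_0}T_h\one_{I_0}$, where $h$ is a power of $2$ and the interval $I_0$ is a union of dyadic intervals of length $h$. Call these cells.

Move the $\sigma$-mass and the $\omega$-mass of each cell to its center. The new pair has cut constant $\lesssim\D$, since $|c_Q-c_{Q'}|\ge|x-y|/2$ for $x,y$ in distinct cells $Q,Q'$. Let $\overline T$ be its operator and $\E$ the $\sigma$-averaging operator on cells. The kernels of $\overline T\E$ and $T_h$ differ on $I_0\times I_0$ by $O(k_h)$. Thus
\begin{equation}\label{disc}
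\|\overline T\E-\one_{I_0}T_h\one_{I_0}\|\lesssim\D.
\end{equation}

The centers lying in a given interval correspond to a union $I=[a,a')$ of consecutive cells. Each maximal dyadic interval $W\subset I$ satisfies $d(W,a)<|W|$ or $d(W,a')<|W|$. So the endpoints of these intervals lie in four lacunary sets. We use $\sum_W\E b_W$ as test function. By \eqref{disc}, $\|\one_W\overline T\E b_W\|\lesssim\Theta_0|W|_\sigma^{1/2}$. Lemma \ref{cuts}(2) bounds the effect of all the $\E b_W$ outside their own intervals by $CB\D|I|_\sigma^{1/2}$. By symmetry the new pair is in $\mathcal H(B,C\Theta_0)$. Proposition \ref{finite} and \eqref{disc} finish the proof.
\end{proof}

We also record the form of Theorem \ref{T1} that we need.

\begin{lemma}\label{T1finite}
If $(\sigma,\omega)\in\mathcal H(B,\Theta)$ with $b_I=b_I^*=\one_I$ for all $I$, then $\|T\|\lesssim\Theta$.
\end{lemma}

\begin{proof}
Tile $\mathbb R$ by half open intervals $Q$ of length $h$. The kernel of $T-T_h-\sum_Q\one_QT\one_Q$ lives on pairs of adjacent tiles, so its norm is $\lesssim\D$. Hence
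\[
\|T_h\one_I\|_\omega\lesssim\|T\one_I\|_\omega+\Big(\sum_Q\|T\one_{Q\cap I}\|_\omega^2\Big)^{1/2}+\D|I|_\sigma^{1/2}\lesssim\Theta|I|_\sigma^{1/2},
\]
and dually. Apply Theorem \ref{T1} and Lemma \ref{cuts}(1).
\end{proof}

\subsection{Organization of the proof}

In Sections \ref{SecEnergy} and \ref{SecCollapse} we fix a pair in $\mathcal H(B,\Theta)$ and write
\[
[f]=\|Tf\|_\omega+\Theta\|f\|_\sigma,\qquad\eta=\frac1{8B^2}.
\]
Section \ref{SecEnergy} proves an energy estimate for arbitrary partitions. Section \ref{SecCollapse} uses it to replace one accretive family by indicators, and Section \ref{SecWrap} deduces Proposition \ref{finite}. Theorem \ref{sharp} is proved in the appendix.

\section{Control of functional energy}\label{SecEnergy}

Let $E_J^\mu f$ be the $\mu$-average of $f$ on $J$, taken to be $0$ if $|J|_\mu=0$. For a finite family $\cP$ of disjoint intervals, put $\E_\cP f=\sum_{J\in\cP}(E_J^\sigma f)\one_J$ and
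\[
\V_J(F)=\inf_{c\in\mathbb R}\|\one_J(F-c)\|_\omega,\qquad
\U_\cP(f)=\Big(\sum_{J\in\cP}\V_J\big(T(\one_{J^c}f)\big)^2\Big)^{1/2}.
\]
The seminorm $\U_\cP(f)$ is the supremum of $\sum_J\langle T(\one_{J^c}f),g_J\rangle_\omega$ over functions $g_J$ supported in $J$, of $\omega$-mean zero, with $\sum\|g_J\|_\omega^2\le1$. We use three elementary facts.

First, $K(\cdot,y)$ is increasing on $J$ for $y\notin J$, and $2|J|_\omega\V_J(F)^2=\iint_{J^2}|F(x)-F(x')|^2d\omega\,d\omega$. Therefore
\begin{equation}\label{mono}
\U_\cP(f)\le\U_\cP(f')\qquad\text{if }|f|\le f'.
\end{equation}
Second, $\sum\V_{J'}(F)^2\le\V_J(F)^2$ for disjoint $J'\subset J$. So if $\cQ_R$ partitions $R$ for each $R\in\cR$, and $\cQ=\bigcup\cQ_R$, then
\begin{equation}\label{refine}
\U_\cQ(f)\le\U_\cR(f)+\Big(\sum_{R\in\cR}\U_{\cQ_R}(\one_Rf)^2\Big)^{1/2}.
\end{equation}
Third, call $q\in J$ \emph{$\mu$-central} if $J\cap(-\infty,q]$ and $J\cap[q,\infty)$ each have measure at least $|J|_\mu/3$. If $F$ is monotone on $J$ and $q$ is $\omega$-central, then $|F-E_J^\omega F|\ge|F(q)-E_J^\omega F|$ on one of these sets. Hence
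\begin{equation}\label{central}
\|\one_J(F-F(q))\|_\omega\le2\V_J(F).
\end{equation}

\subsection{Double cancellation}

\begin{lemma}\label{double}
Let $\cQ$ and $\cP$ each be a finite family of disjoint intervals. Let $f_Q$ be supported in $Q\in\cQ$ with $\sigma$-mean zero, and $g_J$ in $J\in\cP$ with $\omega$-mean zero. For $L\ge1$,
\[
\sum|\langle Tf_Q,g_J\rangle_\omega|\lesssim L^{-1/2}\D\Big(\sum_Q\|f_Q\|_\sigma^2\Big)^{1/2}\Big(\sum_J\|g_J\|_\omega^2\Big)^{1/2},
\]
where the left sum is over the disjoint pairs with $d(Q,J)\ge(L-1)\min(|Q|,|J|)$.
\end{lemma}

\begin{proof}
Single points contribute nothing, and by symmetry we may assume $|J|\le|Q|$. For $s\ge0$ write $J\sim_sQ$ if $2^s|J|\le|J|+d(Q,J)<2^{s+1}|J|$. For such a pair,
\[
|\langle Tf_Q,g_J\rangle_\omega|\lesssim2^{-s}\iint|x-y|^{\alpha-1}|f_Q(y)||g_J(x)|\,d\sigma(y)\,d\omega(x).
\]
This is trivial for $s=0$, and for $s\ge1$ it follows by subtracting $K(c_J,y)$. For fixed $Q$, a cut bounds the sum over $J\sim_sQ$ by $C2^{-s}\D\|f_Q\|_\sigma(\sum_{J\sim_sQ}\|g_J\|_\omega^2)^{1/2}$. Each $J$ is related to $O(2^s)$ intervals $Q$, since these are disjoint and at least as long as $J$. Cauchy--Schwarz leaves a factor $2^{-s/2}$, which we sum over $2^{s+1}>L$.
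\end{proof}

If $\cP$ partitions an interval, Lemma \ref{double} with $L=1$, and a cut for the part of $f$ outside that interval, give
\begin{equation}\label{meanzero}
\U_\cP(f-\E_\cP f)\lesssim\D\|f\|_\sigma.
\end{equation}

\subsection{Whitney cuts and reversal of energy}

Given an interval $J$ and $0<\varepsilon\le1$, let $Z$ consist of the endpoints of $J$ and one $\omega$-central point $q$. Put
\[
S=S(J,\varepsilon)=Z\cup\{z\pm(1+\varepsilon)^k:z\in Z,\ k\in\mathbb Z\}.
\]
This is a union of $O(1/\varepsilon)$ lacunary sets, so $\D(S)\lesssim\D/\varepsilon$. Let $\mathcal W(J)$ be the partition of $J$ into the points of $S\cap J$ and the components of $J\setminus S$. Each component $W$ satisfies $|W|\le\varepsilon\,d(W,Z)$.

\begin{lemma}\label{contract}
If $F=T\phi$, where $\phi\ge0$ vanishes on $J$, then $\sum_{W\in\mathcal W(J)}\V_W(F)^2\lesssim\varepsilon^2\V_J(F)^2$.
\end{lemma}

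\begin{proof}
Let $W$ be a component, $\rho=d(W,Z)$ and $x\in W$. On $J$ we have $F'(t)\approx\int|t-y|^{\alpha-2}\phi(y)\,d\sigma(y)$. So $F'(t)\approx F'(x)$ whenever $d(t,W)\le\rho/2$. Since $F$ is nondecreasing and $|x-q|\ge\rho$, the oscillation of $F$ on $W$ is
\[
\lesssim\varepsilon\rho F'(x)\lesssim\varepsilon|F(x)-F(q)|.
\]
Square, integrate over $x\in W$, sum over $W$, and use \eqref{central}.
\end{proof}

\begin{lemma}[Reversal of energy]\label{reversal}
If $\cP$ partitions an interval $I$ and $\E_\cP f\ge0$, then $\U_\cP(\E_\cP f)\lesssim_B[f]$.
\end{lemma}

\begin{proof}
Let $\phi=\E_\cP f$. For $J\in\cP$ let $F_J$ be $T(\one_{J^c}\phi)$ minus its $\omega$-average on $J$, and let $v_J=\V_J(F_J)$. Take $\varepsilon=c/B$ with $c$ small, and define
\[
g_J=\sum_{W\in\mathcal W(J)}(E_W^\omega F_J)\,b_W^*.
\]
Only finitely many terms matter. Then $g_J$ has $\omega$-mean zero and $\|g_J\|_\omega\le Bv_J$. Dual testing on each $W$ and the bound for $\D(S)$ give $\|\one_JT^*g_J\|_\sigma\lesssim_B\Theta v_J$. By Lemma \ref{contract},
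\begin{align*}
\langle F_J,g_J\rangle_\omega&=\sum_W(E_W^\omega F_J)^2|W|_\omega+\sum_W(E_W^\omega F_J)\langle F_J-E_W^\omega F_J,b_W^*\rangle_\omega\\
&\ge(1-C\varepsilon^2-CB\varepsilon)v_J^2\ge\tfrac12v_J^2.
\end{align*}
Therefore
\[
\frac12\sum_Jv_J^2\le\Big\langle Tf,\sum_Jg_J\Big\rangle_\omega-\sum_J\langle\one_Jf,T^*g_J\rangle_\sigma-\sum_J\langle T(\one_{J^c}(f-\phi)),g_J\rangle_\omega.
\]
Each term on the right is $\lesssim_B[f](\sum v_J^2)^{1/2}$, the last by \eqref{meanzero}.
\end{proof}

\subsection{A rising sun construction}

If $\cP$ is a finite partition of an interval, a \emph{$\cP$-interval} is a union of consecutive members of $\cP$.

\begin{lemma}\label{sun}
Let $\cP$ partition $I$, where $|I|_\sigma>0$. Let $\mu\ge0$ be a function on $\cP$-intervals such that $\sum_R\mu(R)\le M|I|_\sigma$ for every disjoint family of them. Then $I$ can be split, from left to right, as
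\[
I=R_1\cup\dots\cup R_n\cup R_{n+1}^-,\qquad R_i=R_i^-\cup J_i,
\]
where $J_i$ is the last member of $\cP$ in $R_i$ and each $R_i^-$ is empty or a $\cP$-interval, so that
\begin{equation}\label{gain}
\sum_{i=1}^{n+1}|R_i^-|_\sigma\le(1-\eta)|I|_\sigma,
\end{equation}
and so that every union $R$ of consecutive intervals among $R_1,\dots,R_n$ satisfies
\begin{equation}\label{good}
\int_Rb_I\,d\sigma\ge\tfrac12|R|_\sigma\qquad\text{and}\qquad\mu(R)\le\eta^{-1}M|R|_\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Call a $\cP$-interval bad if it violates \eqref{good}. Let $J_1,\dots,J_n$, in order, be those members of $\cP$ that are not the last member of any bad interval. They determine the $R_i$, and \eqref{good} holds.

The other members can be covered by disjoint bad intervals. Indeed, take the rightmost such member and a bad interval ending with it, and continue to the left of that interval. Let $\Omega_1$ be the union of the selected intervals that violate the first inequality, and $\Omega_2$ the union of the rest. Then $\int_{I\setminus\Omega_1}b_I\,d\sigma\ge|I|_\sigma/2$, so Cauchy--Schwarz gives $|I\setminus\Omega_1|_\sigma\ge2\eta|I|_\sigma$. Also $|\Omega_2|_\sigma\le\eta|I|_\sigma$. Hence $\sum|J_i|_\sigma\ge\eta|I|_\sigma$.
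\end{proof}

\subsection{The energy estimate}

\begin{proposition}\label{energy}
For every finite family $\cP$ of disjoint intervals and every $f$,
\[
\U_\cP(f)\lesssim_B\Theta\|f\|_\sigma.
\]
\end{proposition}

\begin{proof}
After adding intervals, we may assume that $\cP$ partitions an interval $I\notin\cP$ containing the support of $\sigma$. By \eqref{mono} and \eqref{meanzero} we may assume $f=\E_\cP f\ge0$. Call the members of $\cP$ \emph{terminal}.

\textbf{Step 1: Stopping.} We claim that every $\cP$-interval $W$ has a partition $\cQ$ into $\cP$-intervals whose nonterminal members have total measure at most $(1-\eta)|W|_\sigma$, and such that
\begin{equation}\label{step}
\U_\cQ(\phi)\lesssim_B\Theta\|\phi\|_\sigma,\qquad\text{where }\phi=\E_\cQ f.
\end{equation}
We may assume $|W|_\sigma>0$. Apply Lemma \ref{sun} to $W$ with $\mu(R)=\int_Rf\,d\sigma$ and $M=E_W^\sigma f$. Let $\cQ$ consist of the $J_i$ and the nonempty $R_i^-$, and let $\cR=\{R_1,\dots,R_n\}$. We cut off $R_{n+1}^-$, use \eqref{refine} with one cut inside each $R_i$, and then apply \eqref{meanzero}. This gives
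\[
\U_\cQ(\phi)\le\U_\cR(\E_\cR f)+C\D\|\phi\|_\sigma.
\]
By \eqref{good}, $0\le\E_\cR f\le2\eta^{-1}M\,\E_\cR b_W$. So \eqref{mono} and Lemma \ref{reversal} give
\[
\U_\cR(\E_\cR f)\lesssim_BM[b_W]\lesssim_B\Theta M|W|_\sigma^{1/2}\le\Theta\|\phi\|_\sigma.
\]

\textbf{Step 2: The tree.} Fix $\varepsilon\le\frac14$ so small that the constant in Lemma \ref{contract}, times $\varepsilon^2$, is at most $\frac14$. Let $Q$ be a nonterminal $\cP$-interval and $S=S(Q,\varepsilon)$. Divide $Q$ into \emph{pieces}: the members of $\cP$ that meet $S$, and the maximal runs of consecutive members that do not. Each run lies in one component of $Q\setminus S$, and each component meets at most three pieces. So the part of $T$ acting between distinct pieces has norm $\lesssim\D(S)+\D\lesssim\D$.

Now subdivide each run by Step 1. Call the resulting partition of $Q$ the children $\mathfrak C(Q)$, and put $\phi_Q=\E_{\mathfrak C(Q)}f$. By \eqref{refine} and \eqref{step},
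\begin{equation}\label{onegen}
\U_{\mathfrak C(Q)}(\phi_Q)\lesssim_B\Theta\|\phi_Q\|_\sigma.
\end{equation}
The nonterminal children $Q'$ satisfy
\begin{equation}\label{children}
\sum_{Q'}|Q'|_\sigma\le(1-\eta)|Q|_\sigma,\qquad|Q'|\le\tfrac14d(Q',\partial Q),\qquad\sum_{Q'}\V_{Q'}(T\phi)^2\le\tfrac14\V_Q(T\phi)^2,
\end{equation}
the last for every $\phi\ge0$ that vanishes on $Q$.

Iterate this construction, starting from $I$ in generation $0$. It ends after finitely many steps. Let $\mathcal T_k$ and $\cP_k$ be the nonterminal and terminal intervals of generation $k$, and let $\mathcal T=\bigcup\mathcal T_k$. Put
\[
\Delta_Q=\phi_Q-(E_Q^\sigma f)\one_Q,\qquad a_k^2=\sum_{Q\in\mathcal T_k}\|\phi_Q\|_\sigma^2.
\]
The $\Delta_Q$ are orthogonal. By \eqref{children}, the sets obtained by removing from each $Q\in\mathcal T$ its nonterminal children are disjoint and have measure at least $\eta|Q|_\sigma$. Doob's maximal inequality then gives
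\begin{equation}\label{carleson}
\sum_ka_k^2=\sum_{Q\in\mathcal T}\big(\|\Delta_Q\|_\sigma^2+(E_Q^\sigma f)^2|Q|_\sigma\big)\le(1+4\eta^{-1})\|f\|_\sigma^2.
\end{equation}

\textbf{Step 3: Summation.} If $J\in\cP_n$ has ancestors $I=Q_0\supset\dots\supset Q_n=J$, then
\begin{equation}\label{split}
\one_{J^c}f=\sum_{k<n}\one_{Q_k\setminus Q_{k+1}}\phi_{Q_k}+\sum_{Q\in\mathcal T:\ Q\cap J=\emptyset}\Delta_Q.
\end{equation}
Apply $T$ and pair with functions $g_J$ supported in $J$ of $\omega$-mean zero. Put $c_n^2=\sum_{J\in\cP_n}\|g_J\|_\omega^2$.

Consider the first sum in \eqref{split}, with $k<n$ fixed. Use the last inequality of \eqref{children} in generations $k+1,\dots,n-2$, and then \eqref{onegen}. We obtain
\[
\sum_{J\in\cP_n}\V_J\big(T(\one_{Q_k\setminus Q_{k+1}}\phi_{Q_k})\big)^2\le4^{k+2-n}\sum_{Q\in\mathcal T_k}\U_{\mathfrak C(Q)}(\phi_Q)^2\lesssim_B4^{k-n}\Theta^2a_k^2.
\]

For the second sum, let $Q\in\mathcal T_k$ and $J\in\cP_n$ be disjoint, with $|n-k|\ge2$. Their ancestors in generation $\min(k,n)$ are disjoint. Apply the middle inequality of \eqref{children} to the nonterminal ancestors of the deeper interval. This gives $d(Q,J)\ge4^{|n-k|-1}\min(|Q|,|J|)$. So for all $k,n$, Lemma \ref{double} bounds the contribution of $\mathcal T_k\times\cP_n$ by $C2^{-|n-k|}\D a_kc_n$. Altogether,
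\[
\sum_{J\in\cP}\langle T(\one_{J^c}f),g_J\rangle_\omega\lesssim_B\Theta\sum_{k,n}2^{-|n-k|}a_kc_n\lesssim_B\Theta\|f\|_\sigma\Big(\sum_J\|g_J\|_\omega^2\Big)^{1/2}
\]
by \eqref{carleson}.
\end{proof}

By symmetry, the dual of Proposition \ref{energy} holds as well.

\section{Collapsing the stopping intervals}\label{SecCollapse}

For a finite partition $\cR$ of an interval, let $T_\cR=\sum_{R\ne R'}\one_{R'}T\one_R$, where $R,R'$ range over $\cR$.

\subsection{Localization}

\begin{lemma}\label{local}
For every finite family $\cR$ of disjoint intervals, $\sum_{R\in\cR}[\one_Rf]^2\lesssim_B[f]^2$. If $\cR$ partitions an interval, then also $\|T_\cR f\|_\omega\lesssim_B[f]$.
\end{lemma}

\begin{proof}
Let $F_R=T(\one_{R^c}f)$ and $e_R=E_R^\omega F_R$. Then
\[
e_R|R|_\omega=\langle Tf,b_R^*\rangle_\omega-\langle\one_Rf,T^*b_R^*\rangle_\sigma-\langle F_R-e_R,b_R^*\rangle_\omega.
\]
Hence
\[
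\|\one_RF_R\|_\omega\le B\|\one_RTf\|_\omega+\Theta\|\one_Rf\|_\sigma+(B+1)\V_R(F_R).
\]
Proposition \ref{energy} now gives $\sum_R\|\one_RF_R\|_\omega^2\lesssim_B[f]^2$. The bound for $T_\cR f$ follows after a cut. Finally, $T(\one_Rf)=Tf-F_R$ on $R$, and a cut controls $T(\one_Rf)$ off $R$.
\end{proof}

\subsection{The collapsed measures}

\begin{lemma}\label{collapse}
Let $\cR$ be a finite partition of an interval. There are points $p_R,q_R\in R$ such that the pair
\[
\overline\sigma=\sum_R|R|_\sigma\delta_{p_R},\qquad\overline\omega=\sum_R|R|_\omega\delta_{q_R}
\]
has cut constant $\lesssim\D$, and its operator $\overline T$ satisfies
\[
\|\overline T\E_\cR-T_\cR\|\lesssim_B\Theta.
\]
Here functions on the collapsed measures are identified with functions constant on each $R$.
\end{lemma}

\begin{proof}
If some point of $R$ is both $\sigma$-central and $\omega$-central, take $p_R=q_R$ to be such a point. Otherwise the two sets of central points are disjoint closed intervals $[u,u']$ and $[v,v']$. Each carries at least a third of the corresponding measure of $R$. If $u'<v$, take $p_R=u$ and $q_R=v'$, and reflect this choice in the other case. A cut between the two intervals gives $|R|_\sigma|R|_\omega\le9\D^2|p_R-q_R|^{2-2\alpha}$. So in all cases the diagonal blocks of $\overline T$ have norm $\lesssim\D$.

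Let $R\ne R'$. Moving from $p_R$ and $q_{R'}$ toward each other decreases the distance, so centrality gives
\[
|p_R-q_{R'}|^{\alpha-1}|R|_\sigma|R'|_\omega\le9\int_{R'}\int_R|x-y|^{\alpha-1}\,d\sigma(y)\,d\omega(x).
\]
Thus a cut at $s$ for the collapsed pair is controlled by a diagonal block and by the cuts, for $(\sigma,\omega)$, at the endpoints of the member of $\cR$ containing $s$. This proves the first claim.

For $y\in R$ and $x\in R'\ne R$ put
\[
\kappa(x,y)=|K(x,y)-K(q_{R'},y)|,\qquad\kappa^*(x,y)=|K(x,y)-K(x,p_R)|,
\]
and let both vanish on all other pairs. For $x\in R'$ we have $\int\kappa(x,y)|f(y)|\,d\sigma(y)\le|F(x)-F(q_{R'})|$, where $F=T(\one_{(R')^c}|f|)$ is monotone on $R'$. By \eqref{central} and Proposition \ref{energy}, $\kappa$ has norm $\lesssim_B\Theta$. By symmetry so does $\kappa^*$.

By \eqref{kernel}, $\kappa^*(x,y)\approx\big|\int_{p_R}^y|x-t|^{\alpha-2}dt\big|$, and this integral increases as $x$ approaches $R$. Since $q_{R'}$ is central, $\kappa^*(q_{R'},y)\lesssim E_{R'}^\omega\kappa^*(\cdot,y)$. Therefore
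\[
|K(x,y)-K(q_{R'},p_R)|\lesssim\kappa(x,y)+E_{R'}^\omega\kappa^*(\cdot,y).
\]
Averaging is a contraction on $L^2(\omega)$, so the second claim follows.
\end{proof}

\subsection{Replacing one family by indicators}

Let $\mathfrak T$ be the least constant with $\|T\one_I\|_\omega\le\mathfrak T|I|_\sigma^{1/2}$ for all intervals $I$. It is finite because the measures have finite support.

\begin{proposition}\label{transfer}
For every interval $I$ with $|I|_\sigma>0$ there is a pair $(\widetilde\sigma,\overline\omega)\in\mathcal H(B,\Theta')$, with $\Theta'\lesssim_B\Theta$, that has the following properties.
\begin{enumerate}
\item Its forward test functions are indicators. If the dual test functions of $(\sigma,\omega)$ are indicators, so are those of $(\widetilde\sigma,\overline\omega)$.
\item Its operator $\widetilde T$ satisfies
\[
\|T\one_I\|_\omega\le\big(CB^C\Theta+\sqrt2\,\|\widetilde T\|+\sqrt{1-\eta}\,\mathfrak T\big)|I|_\sigma^{1/2}.
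\]
\end{enumerate}
\end{proposition}

\begin{proof}
Partition $I$ into intervals that each contain exactly one atom of $\sigma$. Apply Lemma \ref{sun} with $\mu(R)=\Theta^{-2}[\one_Rb_I]^2$. By Lemma \ref{local} we can take $M\lesssim_B1$. Let $\cR=\{R_1,\dots,R_n\}$, and collapse as in Lemma \ref{collapse}. By \eqref{good}, the function $\beta=\E_\cR b_I$ satisfies $\frac12\le\beta\lesssim_B1$ on $\bigcup\cR$. Define
\[
\widetilde\sigma=\beta\,\overline\sigma.
\]
The pair $(\widetilde\sigma,\overline\omega)$ has cut constant $\lesssim_B\D$, and $\|\overline T\|\le\sqrt2\,\|\widetilde T\|$. Lemmas \ref{local} and \ref{collapse} give
\begin{equation}\label{graph}
\|\overline T\E_\cR f\|_{\overline\omega}\lesssim_B[f]\qquad\text{for all }f,
\end{equation}
and the dual inequality holds too.

(1) Let $L$ be any interval, and let $R$ be the union of the $R_i$ with $p_{R_i}\in L$. These $R_i$ are consecutive, and $\widetilde T\one_L=\overline T\E_\cR(\one_Rb_I)$. By \eqref{graph} and \eqref{good},
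\[
\|\widetilde T\one_L\|_{\overline\omega}\lesssim_B[\one_Rb_I]\lesssim_B\Theta|R|_\sigma^{1/2}\lesssim\Theta|L|_{\widetilde\sigma}^{1/2}.
\]
For the dual test function on $L$, let $R$ instead be the union of the $R_i$ with $q_{R_i}\in L$, and take the $\omega$-averages of $b_R^*$ on the $R_i$. This function has the required mean and norm, and it is the indicator of $L$ if $b_R^*=\one_R$. The dual of \eqref{graph} gives the testing bound in $L^2(\overline\sigma)$, hence in $L^2(\widetilde\sigma)$.

(2) Cutting at the endpoints of $I$ and $R_{n+1}^-$, we have
\[
\|T\one_I\|_\omega\le C\D|I|_\sigma^{1/2}+\|T_\cR\one_I\|_\omega+\Big(\sum_{i=1}^{n+1}\|T\one_{R_i^-}\|_\omega^2\Big)^{1/2}+\Big(\sum_{i=1}^n\|T\one_{J_i}\|_\omega^2\Big)^{1/2}.
\]
Lemma \ref{collapse} bounds the second term by $(CB^C\Theta+\|\overline T\|)|I|_\sigma^{1/2}$. By \eqref{gain}, the third is at most $\sqrt{1-\eta}\,\mathfrak T|I|_\sigma^{1/2}$. Each $\one_{J_i}\sigma$ is a single point mass and $K(x,x)=0$, so cuts bound the last term by $C\D|I|_\sigma^{1/2}$.
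\end{proof}

\section{Wrapup of the proof}\label{SecWrap}

\begin{proof}[Proof of Proposition \ref{finite}]
Suppose first that $b_I^*=\one_I$ for all $I$. Then the pairs in Proposition \ref{transfer} have indicators as test functions on both sides, so $\|\widetilde T\|\lesssim_B\Theta$ by Lemma \ref{T1finite}. Taking the supremum over $I$ in part (2) gives
\begin{equation}\label{absorb}
\mathfrak T\le CB^C\Theta+\sqrt{1-\eta}\,\mathfrak T,\qquad\text{hence}\qquad\mathfrak T\lesssim_B\Theta.
\end{equation}
A second application of Lemma \ref{T1finite} gives $\|T\|\lesssim_B\Theta$. By symmetry, the proposition is now proved whenever \emph{either} family consists of indicators.

Now let both families be arbitrary. The pairs in Proposition \ref{transfer} have indicators as forward test functions, so $\|\widetilde T\|\lesssim_B\Theta$ by the case just proved. Thus \eqref{absorb} holds again. It says that $(\sigma,\omega)\in\mathcal H(B,CB^C\Theta)$ with $b_I=\one_I$. The case just proved gives $\|T\|\lesssim_B\Theta$.
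\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Appendix: Failure below $L^2$}

We prove Theorem \ref{sharp}. We start from a pair that fails only forward testing. We then place a very light atom of $\sigma$ next to each atom of $\omega$, and use it to cancel the potential there.

\subsection{The Cantor pair}

Let $\lambda=3^{-1/(1-\alpha)}$, so that $(\lambda^k)^{\alpha-1}=3^k$. Let $\mathcal K_0=\{[0,1]\}$, and obtain $\mathcal K_{k+1}$ by keeping the two end intervals of relative length $\lambda$ in each member of $\mathcal K_k$. Let $\sigma_1$ be the probability measure on the Cantor set $E$ with $|J|_{\sigma_1}=2^{-k}$ for $J\in\mathcal K_k$.

In this appendix $T\nu(x)=\int K(x,y)\,d\nu(y)$, and similarly for $T_h\nu$. On the middle third of $J\in\mathcal K_k$, the derivative of $T\sigma_1$ is $\gtrsim(3/2)^k/|J|$. So we can choose $x_J=c_J\pm|J|/12$ with
\begin{equation}\label{large}
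|T\sigma_1(x_J)|\gtrsim(3/2)^k.
\end{equation}
We say that $x_J$ has generation $k$. Put $w_k=(2/9)^k$ and $\omega_0=\sum_k\sum_{J\in\mathcal K_k}w_k\delta_{x_J}$. Summing over annuli gives
\begin{equation}\label{pot}
\int(\lambda^k+|x-y|)^{-t}\,d\sigma_1(y)\lesssim2^{-k}\lambda^{-kt},\qquad x\in\mathbb R,\quad1-\alpha\le t\le2.
\end{equation}
An interval containing no $x_J$ of generation less than $k$ meets at most one member of $\mathcal K_k$, so its $\omega_0$-measure is $\lesssim w_k$.

Let $\omega$ be the part of $\omega_0$ in generations $k_1<k_2<\cdots$, to be chosen below. By \eqref{large}, each of these generations contributes $\gtrsim1$ to $\|T\sigma_1\|_\omega^2$. The following three bounds do not depend on the choice of the $k_i$.

\textbf{Muckenhoupt conditions.} For $y\in E$ we have $|[y-\lambda^j,y+\lambda^j]|_{\omega_0}\lesssim w_j$. So if $I$ meets $E$ and $|I|\approx\lambda^l\le1$, its contribution to $A$ is $\lesssim2^{-l}\sum_{j\le l}9^jw_j\lesssim1$. Longer intervals are trivial. If $x_J\in I$ has the least generation $k$ in $I$, then by \eqref{pot} the contribution of $I$ to $A^*$ is $\lesssim w_k\int|x_J-y|^{2\alpha-2}d\sigma_1(y)\lesssim1$.

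\textbf{Dual testing.} For $y\in E$, \eqref{pot} gives $\sum_{J\in\mathcal K_j}|x_J-y|^{\alpha-1}\lesssim3^j$. Let $k$ be the least generation of an atom of $\omega$ in $I$, and suppose $I$ contains $n$ atoms of that generation. Then $\int_I|x-y|^{\alpha-1}d\omega(x)\lesssim(2/3)^k$ on $E$, and $I$ meets at most $n+2$ members of $\mathcal K_k$. Hence
\[
\int_I\Big(\int_I|x-y|^{\alpha-1}d\omega(x)\Big)^2d\sigma_1(y)\lesssim(4/9)^kn2^{-k}\le|I|_\omega.
\]

\textbf{Forward energy.} It suffices to treat $\omega_0$ and intervals $I_r$ containing at least two of its atoms. Let $x_J$ be the atom of least generation $k$ in $I_r$, and let $x_{J'}$ be one of least generation $k'>k$ among the others. All these atoms lie in $J$. We have $|I_r|\gtrsim\lambda^k$ and $|I_r\setminus\{x_J\}|_{\omega_0}\lesssim w_{k'}$. Also $I_r$ contains the child of $J'$ that faces $x_J$. By \eqref{pot}, the term of $I_r$ in the energy sum is
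\[
\lesssim\big(\lambda^{-k}(3/2)^k\big)^2\lambda^{2k}w_{k'}\le2^{-k'}\lesssim|I_r|_{\sigma_1}.
\]

\subsection{The light atoms}

Let $C_0\ge1$ be a large constant depending only on the kernel. Given $k_i$, choose $M_i\ge24C_02^i3^{k_i}$ with $\Phi(4C_0M_i)\le2^{-i}M_i^2$. Put
\[
s_i=2^{-k_i}M_i^{-2},\qquad d_i=\lambda^{k_i}M_i^{-1/(1-\alpha)},\qquad\text{so that}\quad s_iw_{k_i}=d_i^{2-2\alpha}.
\]
Then choose $k_{i+1}$ with $\lambda^{k_{i+1}}<d_i$. For $J\in\mathcal K_{k_i}$ let $y_J=x_J+d_i$, and define
\[
\sigma_2=\sum_i\sum_{J\in\mathcal K_{k_i}}s_i\delta_{y_J},\qquad\sigma=\sigma_1+\sigma_2.
\]

Consider the kernel $|x-y|^{\alpha-1}$ from $L^2(\sigma_2)$ to $L^2(\omega)$. Its \emph{diagonal part}, on the pairs $(x_J,y_J)$, has norm $1$. For $J\in\mathcal K_{k_i}$, all other atoms of $\omega$ are at distance $\gtrsim\lambda^{k_i}$ from $y_J$. So the rest of the kernel, restricted to these $y_J$, has Hilbert--Schmidt norm $\lesssim3^{k_i}/M_i\le2^{-i}$. In particular this positive kernel is bounded.

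Combining this with the previous subsection, Lemma \ref{cuts} and \eqref{necessity}, we see that $(\sigma,\omega)$ satisfies the Muckenhoupt conditions, dual $\one$-testing and both energy conditions. Testing on $\one_E$ shows that $\mathfrak N=\infty$.

\subsection{The test functions}

Fix an interval $I$. Let $\mathcal J_i$ be the set of members of $\mathcal K_{k_i}$ contained in $I$, so that $\#\mathcal J_i\le2^{k_i}|I|_{\sigma_1}$. For $J\in\mathcal J_i$ define $\beta_J$ by
\[
K(x_J,y_J)\beta_Js_i=-T(\one_I\sigma_1)(x_J).
\]
By \eqref{kernel} and \eqref{pot}, $|\beta_J|\le C_0M_i$. Let $\beta_i=\sum_{J\in\mathcal J_i}\beta_J\one_{\{y_J\}}$ and $b_I=2(\one_I+\sum_i\beta_i)$. The support of $\beta_i$ has $\sigma$-measure at most $M_i^{-2}|I|_{\sigma_1}$. Therefore
\[
\int b_I\,d\sigma\ge|I|_\sigma,\qquad\int_I\Phi(|b_I|)\,d\sigma\le(\Phi(2)+1)|I|_\sigma,\qquad\|\beta_i\|_\sigma\lesssim|I|_\sigma^{1/2}.
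\]

It remains to bound $\|\one_IT_hb_I\|_\omega$ uniformly in $h>0$. The measure $\one_I\sigma_2$ contributes $\lesssim|I|_\sigma^{1/2}$. The off-diagonal action of the $\beta_i$ contributes $\lesssim\sum_i2^{-i}\|\beta_i\|_\sigma\lesssim|I|_\sigma^{1/2}$. We are left with $T_h(\one_I\sigma_1)$ and the diagonal action of the $\beta_i$.

If $x_J\in I$ but $J\not\subset I$, then $J$ contains an endpoint of $I$. There are at most two such $J$ in each generation $k$. For them there is no diagonal term, and $|T_h(\one_I\sigma_1)(x_J)|\lesssim\min\{(3/2)^k,3^k|I|_{\sigma_1}\}$. Their contribution to the squared norm is
\[
\lesssim\sum_k\min\{2^{-k},2^k|I|_{\sigma_1}^2\}\lesssim|I|_{\sigma_1}.
\]

Now let $J\in\mathcal J_i$, and let $j$ be the least index with $d_j\le h$. If $i<j$, the truncation has no effect at $x_J$, and the two terms cancel by the choice of $\beta_J$. If $i\ge j$, the diagonal term is truncated away. Since $\lambda^{k_{j+1}}<h$, \eqref{pot} then gives $|T_h(\one_I\sigma_1)(x_J)|\lesssim(3/2)^{\min(k_i,k_{j+1})}$. These atoms contribute
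\[
\lesssim|I|_{\sigma_1}\sum_{i\ge j}(4/9)^{k_i}(9/4)^{\min(k_i,k_{j+1})}\lesssim|I|_{\sigma_1}.
\]
This proves Theorem \ref{sharp}. \qed

\begin{remark}
Smooth and tangent line truncations are superpositions of the $T_h$ with bounded total mass, so the example applies to them too. If only the generations $k_1,\dots,k_n$ are kept, then $B\lesssim\sqrt n\lesssim\mathfrak N$, while the testing and Muckenhoupt constants stay bounded. This gives the linear lower bound for the dependence on $B$.
\end{remark}

\end{document}
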